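\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{conjecture}{Conjecture}
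\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Larsen's conjecture and the Hasse principle]
{Larsen's conjecture and the Hasse principle for abelian varieties with real multiplication over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of transcendence degree one over $\F_p$ whose absolute Galois group is topologically finitely generated. Let $A/K$ be a geometrically simple abelian variety, of any dimension, with real multiplication and a place of potentially toric reduction. We prove Larsen's conjecture for $A$, with no assumption on the analytic rank. We also prove that the Tate--Shafarevich group of $A$ over $K$ vanishes away from $p$. In particular, the Hasse principle holds over $K$ for every genus one curve with non-constant $j$-invariant and period prime to $p$.
\end{abstract}

\maketitle

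\section{Introduction}

Two groups govern the arithmetic of an abelian variety $A$ over a global field $k$. The Mordell--Weil group $A(k)$ is finitely generated. The Tate--Shafarevich group $\Sha(A/k)$ classifies the torsors under $A$ having a point in every completion, and so measures the failure of the Hasse principle. Over the separable closure $k^s$, the rank of a nonzero $A$ is infinite and every torsor has a point.

One may ask how much of this behavior remains over the fixed field of finitely many elements of $G_k=\Gal(k^s/k)$. Frey and Jarden \cite{FJ74} showed that the rank is still infinite when the elements are chosen at random. Larsen predicted that no choice is exceptional.

\begin{conjecture}[\cite{La03}]\label{conj}
Let $A$ be a nonzero abelian variety over an infinite finitely generated field $k$. Then $A((k^s)^G)$ has infinite rank for every topologically finitely generated subgroup $G$ of $G_k$.
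\end{conjecture}

Outside characteristic $2$, Im and Larsen proved Conjecture~\ref{conj} for procyclic $G$ \cite{IL08}, and for abelian varieties receiving a non-constant map from a split hyperelliptic curve \cite{IL13}. Recently they proved it for all elliptic curves in characteristic zero \cite{IL25}. That proof also depends on hyperelliptic curves. Heegner points were used by Breuer and Im \cite{BI08} for procyclic $G$. For general $G$ they were used by Choi and Im \cite{CI25}, for elliptic curves over $\Q$ of analytic rank at most $1$, and by Choi, Im and Kim \cite{CIK26}, for non-isotrivial elliptic curves of analytic rank $1$ over global function fields of characteristic $p>3$.

These results start from a variety that already has a point. For varieties without one, Bourgain and Larsen \cite{BL14} proved a Hasse principle for diagonal curves over subfields of $\overline{\Q}$ with finitely generated Galois group. In a related direction, \c{C}iperiani and Wiles \cite{CW08} used Heegner points to split the elements of $\Sha(E/\Q)$, for semistable $E$, over solvable extensions.

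We treat both questions over function fields, for the following abelian varieties $A$ over an algebraic closure of a global function field.

\begin{hypothesis}\label{RM}
The algebra $\cE=\End(A)\otimes\Q$ is a totally real field of degree $\dim A$, and there is a place at which $A$ does not have potentially good reduction.
\end{hypothesis}

Every elliptic curve with non-constant $j$-invariant satisfies this hypothesis. Examples of higher dimension come from curves through the cusps of Hilbert modular varieties.

Let $K$ have transcendence degree one over $\F_p$. For a place $w$ of $K$, let $K_w$ be the union of the completions at $w$ of the global subfields of $K$, and put
\[
\Sha(A/K)=\ker\Big(H^1(K,A)\to\prod_w H^1(K_w,A)\Big).
\]

\begin{theorem}\label{main}
Let $K$ be a field of transcendence degree one over $\F_p$ such that $G_K$ is topologically finitely generated. Let $B$ be an abelian variety over $K$.
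\begin{enumerate}[\normalfont (a)]
\item If some abelian subvariety of $B_{\overline K}$ satisfies Hypothesis~\ref{RM}, then $B(K)$ has infinite rank.
\item If $B_{\overline K}$ satisfies Hypothesis~\ref{RM} and its endomorphisms are defined over $K$, then $\Sha(B/K)[\ell^\infty]=0$ for every prime $\ell\neq p$.
\end{enumerate}
\end{theorem}

Applying both parts to the Jacobian of a genus one curve gives the following.

\begin{corollary}\label{cor}
Let $K$ be as in Theorem~\ref{main}, and let $X/K$ be a smooth projective curve of genus one with non-constant $j$-invariant and period prime to $p$. If $X(K_w)\ne\emptyset$ for every place $w$ of $K$, then $X(K)$ is infinite.
\end{corollary}

\begin{rmk}
\
\begin{enumerate}[(a)]
\item Part (a) removes the restrictions on the analytic rank, the characteristic and the dimension from the theorem of \cite{CIK26}. Part (b) needs no hypothesis on the Galois action on $B[\ell]$, and it does not assume that any Tate--Shafarevich group is finite.
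\item Suppose that every $K_w$ is separably closed. Then (b) says that $B(K)/nB(K)\cong H^1(G_K,B[n])$ for all $n$ prime to $p$.
\item We do not settle Conjecture~\ref{conj} for general abelian varieties, and we prove nothing about the $p$-part of $\Sha$. The proof does not carry over to number fields, because it uses Grothendieck's formula to deduce from Galois cohomology that a zero of an $L$-function is simple.
\end{enumerate}
\end{rmk}

We twist by ring class characters of $\ell$-power order that are trivial on $G=G_K$. We arrange these characters in $\ell$-adic families and compute how the Selmer group varies to first order. This first order variation is a linear function of the direction, so at any one character it might vanish in every direction that $G$ allows. We therefore work at many characters at once, more than the number of conditions imposed by $G$, and give each its own auxiliary place. At least one of these places then ramifies in an allowed direction, and its contribution dominates (Proposition~\ref{key}). This is used twice. First it lowers the order of vanishing of the $L$-function to one, where the Gross--Zagier formula supplies points. Then it shows that a given Selmer class comes from these points.

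Several ingredients are borrowed. The control of Selmer groups by auxiliary places goes back to Kolyvagin \cite{Ko90}, and the use of Heegner points to split torsors to \cite{CW08}. Dihedral twists of sign $-1$ were used in \cite{MR07} and, for Conjecture~\ref{conj}, in \cite{DD09,CI25}. Taylor--Wiles patching along an ultrafilter is due to Scholze \cite{Sc18}, and Sweeting \cite{Sw20} adapted it to Selmer groups.

Section~\ref{prelim} collects preliminary lemmas. In Section~\ref{places} we construct the auxiliary places and lower the Selmer rank. Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\section{Preliminary lemmas}\label{prelim}

Until Subsection~\ref{end} we use the following notation. Let $k$ be a global field of characteristic $p$, and let $F_0/k$ be a finite Galois extension. Let $G\subseteq G_{F_0}$ be topologically generated by $e$ elements, and put $K=(k^s)^G$. Let $A/F_0$ be an abelian variety that satisfies Hypothesis~\ref{RM} over $\overline k$, with $\End_{F_0}(A)$ equal to the maximal order $\cO_\cE$.

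Fix a prime $\ell\ne p$ and a prime $\lambda\mid\ell$ of $\cE$. Let $\cO\subset\cE_\lambda\subset\Qlb$ be the completion of $\cO_\cE$ at $\lambda$. The Tate module $T=T_\lambda A$ is free of rank two over $\cO$, and we fix a basis $e_1,e_2$. Put $V=T\otimes\Q$. The Galois representation $\rho$ on $T$ has cyclotomic determinant.

\begin{lemma}\label{image}
\
\begin{enumerate}[\normalfont (a)]
\item At a place where $A$ does not have potentially good reduction, it acquires split totally toric reduction over a separable local extension of degree at most $2$.
\item There is an open subgroup $\Gamma\subseteq\SL_2(\cO)$ with the following property. If $F'/F_0$ is finite separable and $\rho(G_{F'})$ contains all eighth powers of elements of $\rho(G_{F_0})$, then the closed commutator subgroup of $\rho(G_{F'})$ contains $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the rational character group of the toric part of the semistable reduction is a nonzero $\cE$-vector space of $\Q$-dimension at most $\dim A$. It is therefore a line, and the local Galois group acts on it through the roots of unity $\pm1$ of $\cE$. This proves (a), and shows that some inertia element acts on $V$ as a nontrivial unipotent.

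For (b), let $\mathfrak g\subseteq\mathfrak{sl}_2(\cE_\lambda)\oplus\Q_\ell$ be the Lie algebra of $\rho(G_{F_0})$. By the semisimplicity and isogeny theorems of Zarhin and Mori (see \cite{Za14}), $\mathfrak g$ acts semisimply on $V$, with commutant $\cE_\lambda$. It contains a nonzero nilpotent element, so by the Jacobson--Morozov theorem it contains $\mathfrak{sl}_2(\Q_\ell)$ in a suitable basis. Decomposing $\mathfrak g$ under this subalgebra gives
\[
\mathfrak{sl}_2(\cE')\subseteq\mathfrak g\subseteq\mathfrak{sl}_2(\cE')\oplus\Q_\ell
\]
for a subfield $\cE'\subseteq\cE_\lambda$. The commutant contains $\End_{\cE'}(\cE_\lambda)$, so $\cE'=\cE_\lambda$. Hence the eighth powers contain an open subgroup of $\SL_2(\cO)$. Let $\Gamma$ be the closed commutator subgroup of that subgroup. It is again open.
\end{proof}

The next lemma will allow us to ignore a bounded power of $\ell$.

\begin{lemma}\label{divisible}
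Let $B/F_0$ be an abelian variety, let $\xi\in\Sha(B/F_0)[\ell^\infty]$, and let $q$ be a power of $\ell$. There is a finite extension $F_1\subseteq K$ of $F_0$, linearly disjoint from $F_0(B[\ell^\infty])$, such that the image of $\xi$ lies in $q\Sha(B/F_1)$.
\end{lemma}

\begin{proof}
Let $B'$ be the dual of $B$, and let $F\subseteq K$ be finite over $F_0$. We claim that every infinite set of places of $F$ of good reduction contains a place $v$ that is totally ramified in some extension of $F$ of degree $q$ inside $K$. Indeed, $K^\times/K^{\times q}=H^1(G,\mu_q)$ is finite. Take more places $v_i$ than its order, and $x_i\in F$ with $v_i(x_j)=\delta_{ij}$. Then some $x_i/x_j$ with $i\ne j$ has a $q$th root in $K$, which proves the claim.

Such an extension is linearly disjoint from $F(B[\ell^\infty])$, which is unramified at $v$. Its local norm at $v$ induces multiplication by $q$ on the special fiber of $B'$. So every $q$-Selmer class of $B'$ corestricted from it is trivial at $v$.

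Suppose that $y\in\Sel_q(B'/F)$ is not inflated from $\Gal(F(B'[q])/F)$. By the Chebotarev density theorem, $y$ is nontrivial at infinitely many places. Apply the claim to each such $y$ in turn, choosing $v$ unramified in the extensions already constructed. The compositum $F^\sharp$ is linearly disjoint from $F(B[\ell^\infty])$, and the corestriction of $\Sel_q(B'/F^\sharp)$ to $F$ consists of classes inflated from $\Gal(F(B'[q])/F)$.

Now let $F/F_0$ be an extension of degree $q$ given by the claim, and put $F_1=F^\sharp$. The inflated classes over $F$ are restrictions of classes over $F_0$, so their corestrictions to $F_0$ vanish. Thus corestriction to $F_0$ kills $\Sha(B'/F_1)[q]$. Restriction and corestriction are adjoint for the Cassels--Tate pairing, so $\xi$ is orthogonal to $\Sha(B'/F_1)[q]$. By \cite[Theorem~I.6.13]{Mi06}, it is divisible by $q$ in $\Sha(B/F_1)$.
\end{proof}

We use the Heegner hypothesis in the following form.

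\begin{hypothesis}\label{Heegner}
The extension $F'/F$ is separable quadratic and is not a constant field extension. The places of $F$ that are bad for $A$ and do not split in $F'$ are odd in number, and $A$ has split totally toric reduction at each of them.
\end{hypothesis}

\begin{lemma}\label{pair}
Let $F_1\subseteq K$ be finite over $F_0$. There are finite extensions $F_1\subseteq F\subset F'\subseteq K$ satisfying Hypothesis~\ref{Heegner}, such that $G_{F'}$ contains all eighth powers of elements of $G_{F_1}$.
\end{lemma}

\begin{proof}
By weak approximation, the $\Z/2$-valued Galois characters of a global field can be prescribed freely at finitely many places. Those trivial on $G$ form a subspace of codimension at most $e$. We make three successive Galois extensions of exponent at most $2$, which gives the last assertion.

First choose a multiquadratic extension of $F_1$ in $K$, of degree at least $2e+1$, in which a place as in Lemma~\ref{image}(a) splits completely. At each place above it, Lemma~\ref{image}(a) provides a local character. Some global character trivial on $G$ agrees with all but at most $e$ of these. It cuts out a field $F\subseteq K$ with at least $e+1$ places $v_0,\dots,v_e$ of split totally toric reduction.

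Choose a two-dimensional space $P_i$ of $\Z/2$-valued characters of $G_{F_{v_i}}$, and put $P=\bigoplus_i P_i$. Consider the characters of $G_F$ that are trivial on $G$, at all other bad places, and at one good place of odd degree. The vectors of $P$ that come from such characters form a subspace of dimension at least $e+2$. The number of nonzero components, taken modulo $2$, is a nondegenerate quadratic form on $P$. As $\dim P=2e+2$, it does not vanish on that subspace. A character on which it is nonzero cuts out $F'$.
\end{proof}

Fix finite extensions $F_0\subseteq F\subset F'\subseteq K$ that satisfy Hypothesis~\ref{Heegner} and the condition of Lemma~\ref{image}(b). Choose $c\in G_F\setminus G_{F'}$ acting trivially on $\overline{\F}_p$, and write $\varphi^c(g)=\varphi(cgc^{-1})$. Fix a finite $c$-stable set $S$ of places of $F'$ that contains all places above the bad places of $F$ and has trivial $S$-class group. Call a character of $G_{F'}$ \emph{admissible} if it is trivial on $G$, on $cGc^{-1}$, and on the decomposition groups at $S$. Put
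\[
n=|S|+2e+1 .
\]

\begin{lemma}\label{cft}
Let $v_1,\dots,v_n\notin S$ be distinct places of $F'$ with norms congruent to $1$ modulo $\ell^N$. There is an admissible $\varphi\colon G_{F'}\to\Z/\ell^N$, unramified outside the $v_i$, that maps the inertia group of some $v_i$ onto $\Z/\ell^N$.
\end{lemma}

\begin{proof}
The $S$-ray class group of modulus $v_1\cdots v_n$ is the product of the multiplicative groups of the $n$ residue fields, modulo the $S$-units. The $S$-units are generated by $|S|$ elements. So we must solve at most $n-1$ homogeneous linear equations in $n$ unknowns over $\Z/\ell^N$. Lift them to $\Z$ and take a primitive solution.
\end{proof}

Our only source of points is the following consequence of Qiu's Gross--Zagier formula, which holds in every characteristic.

\begin{lemma}[\cite{Qi22}]\label{GZ}
Let $\omega=\varphi/\varphi^c$, where $\varphi\colon G_{F'}\to\Qlb^\times$ is admissible of finite order, and let $\omega$ factor through a finite abelian extension $L/F'$. Then $L(V\otimes\omega,s)$ vanishes to odd order at the central point. If the zero is simple, then the $\omega^{-1}$-eigenspace of $A(L)\otimes_{\cO_\cE}\Qlb$ is nonzero.
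\end{lemma}

\begin{proof}
Identify $\Qlb$ with $\mathbb C$. The representation $V$ of $G_F$ corresponds to a cuspidal representation $\pi$ of $\mathrm{GL}_2$ with trivial central character \cite{De73}, and $\omega$ is trivial on the ideles of $F$. The local sign of $(\pi,\omega)$ is $+1$ at split places and at good places. At the remaining places, $\pi$ is Steinberg and $\omega$ is trivial, so the sign is $-1$. There is an odd number of these, which gives the first assertion.

Take the incoherent quaternion algebra ramified exactly at these places, and let $\infty$ be one of them. By \cite{LRS93} and the isogeny theorem, $A$ is parametrized by a modular curve attached to this algebra. The formula of \cite{Qi22} expresses the height pairing of the $\omega$- and $\omega^{-1}$-components of a Heegner point as a nonzero multiple of the central derivative times a product of local toric integrals. By the choice of the algebra, this product is nonzero for suitable parametrizations.
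\end{proof}

\section{Construction of sequences of auxiliary places for Theorem~\ref{main}}\label{places}

Fix a nonprincipal ultrafilter on the positive integers $N$. The phrase ``almost all $N$'' refers to it. Let $\bG$, $\bD$ and $\bN$ be the ultrapowers of $G_{F'}$, of its closed commutator subgroup $D$, and of $D\cap\ker\rho$. Taking limits along the ultrafilter extends $\rho$ to $\bG$, and turns a sequence of homomorphisms $G_{F'}\to\Z/\ell^N$ into a homomorphism $\bG\to\Z_\ell$. An element of $\bG$ is \emph{geometric} if its components act trivially on $\overline{\F}_p$.

Fix $C\ge2$ such that $\Gamma$ contains $\diag(\alpha,\alpha^{-1})$ for all $\alpha\in1+\ell^C\Z_\ell$. We make four definitions.
\begin{itemize}
\item An \emph{ultraplace} is a sequence of places of $F'$, taken modulo the ultrafilter.
\item A \emph{level} $\Sigma$ is a finite $c$-stable set of ultraplaces containing $S$. It gives sets of places $\Sigma_N$. We write $\Pi_N$ for the Galois group of the maximal separable extension of $F'$ unramified outside $\Sigma_N$.
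\item A \emph{direction} $\psi$ of level $\Sigma$ is a sequence $\psi_N=\varphi_N-\varphi_N^c$, where $\varphi_N\colon\Pi_N\to\Z/\ell^N$ is admissible.
\item A \emph{twist} of level $\Sigma$ is a finite product $\chi=\prod_r(1+t_r)^{\psi_r}$, where the $\psi_r$ are directions of level $\Sigma$ and $t_r\in\ell^C\Z_\ell$.
\end{itemize}

We use two coefficient rings: $\Lambda=\cO[u]/(u^2)$, and $\Lambda=\cO$, where we put $u=0$. The first one will detect whether a zero is simple. A bar denotes the involution $u\mapsto-u$. Let $\deg\colon G_{F'}\to\Z_\ell$ be the surjection given by the action on constants, and put $\kappa=(1+u)^{\deg}$. For a twist $\chi$, set
\[
M=M_\chi=T\otimes\Lambda(\chi\kappa),\qquad M^*=T\otimes\Lambda(\chi^{-1}\kappa^{-1}).
\]
The determinant gives a perfect pairing $M\times M^*\to\Lambda(1)$.

For fixed $j$ and large $N$, the group $\Pi_N$ acts on $M/\ell^j$. Take the ultraproduct over $N$ of its continuous cochain complexes, and then the inverse limit over $j$. We denote the cohomology of these complexes by $H^i(\Sigma,M/\ell^j)$ and $H^i(\Sigma,M)$. The decomposition groups at $w\in\Sigma$ give $H^i(w,-)$ in the same way. The mapping fiber of restriction to all $w\in\Sigma$ gives $H^i_c(\Sigma,-)$. A $1$-cocycle defines a cocycle on $\bG$.

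For fixed $j$, the order of $H^i(\Pi_N,M/\ell^j)$ is bounded in $N$. Indeed, $M/\ell^j$ is a successive extension of copies of $T/\lambda$, and each place outside $S$ changes the cohomology of $T/\lambda$ by a bounded amount. So $H^i(\Sigma,M/\ell^j)$ is finite, and is isomorphic to $H^i(\Pi_N,M/\ell^j)$ for almost all $N$. Its inverse limit is $H^i(\Sigma,M)$, a finitely generated $\cO$-module.

The usual exact sequences, duality theorems and Euler characteristic formulas \cite[I.2, I.4, I.5, II.3]{Mi06} therefore pass to the limit. In particular, $H^2(\Sigma,-)$ is right exact, the modules $H^1(\Sigma,M)$ and $H^2(\Sigma,M)$ have the same $\cO$-rank, and there are compatible perfect pairings
\[
\langle\ ,\ \rangle\colon H^2_c(\Sigma,M/\ell^j)\times H^1(\Sigma,M^*/\ell^j)\to\Lambda/\ell^j .
\]
We have $\chi^c=\chi^{-1}$, $\kappa^c=\kappa$ and $\chi(c^2)=\kappa(c^2)=1$. Hence the formula
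\[
y^\dagger(g)=\overline{\rho(c)^{-1}y(cgc^{-1})}
\]
defines mutually inverse semilinear bijections between $H^1(\Sigma,M)$ and $H^1(\Sigma,M^*)$, and likewise modulo $\ell^j$.

Call $\chi$ \emph{regular} at level $\Sigma$ if $H^0(w,T\otimes\chi)=0$ for all $w\in\Sigma$. This holds automatically for $w\in S$. Since $\Sigma$ is $c$-stable, the same vanishing then holds for $\chi^{-1}$, and all $H^i(w,M)$ are finite. So $H^i_c(\Sigma,M)\to H^i(\Sigma,M)$ has finite kernel and cokernel.

Let $s(\chi)$ and $d(\chi)$ be the $\cO$-ranks of $H^1(\Sigma,M_\chi)$ for $\Lambda=\cO$ and $\Lambda=\cO[u]/(u^2)$ respectively. Then $s(\chi)\le d(\chi)\le2s(\chi)$. These ranks do not change when $\Sigma$ is enlarged to a level at which $\chi$ is regular.

\begin{lemma}\label{semicont}
Let $\chi$ be a twist and $\psi$ a direction, both of level $\Sigma$, and put $\chi_t=\chi(1+t)^\psi$. For all but finitely many $t\in\ell^C\Z_\ell$,
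\[
\operatorname{rank}H^1(\Sigma,M_{\chi_t})\le\operatorname{rank}H^1(\Sigma,M_\chi),
\]
and the inequality is strict if $z\cup\psi$ is non-torsion for some $z\in H^1(\Sigma,M_\chi)$. If $\chi$ is regular, then so is $\chi_t$ for all small $t$.
\end{lemma}

\begin{proof}
Let $t$ be a variable, and twist $M_\chi[[t]]$ by $(1+t)^\psi$. Define $Y=H^2(\Sigma,M_\chi[[t]])$ as above, using the quotients by $(\ell,t)^j$. By right exactness, $Y$ is finitely generated over $\cO[[t]]$, and $Y/(t-t_0)=H^2(\Sigma,M_{\chi_{t_0}})$. Let $r$ be the rank of $Y$. These quotients have $\cO$-rank at least $r$, with equality for all but finitely many $t_0$. Also $Y/t^2$ has $\cO$-rank at least $2r$, and there is an exact sequence
\[
H^1(\Sigma,M_\chi)\xrightarrow{\ \cup\psi\ }Y/t\longrightarrow Y/t^2\longrightarrow Y/t\longrightarrow0 .
\]
If the first map has non-torsion image, then $r<\operatorname{rank}Y/t$.

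Regularity at $w$ says that finitely many operators $\chi(g)\rho(g)-1$ have no common kernel on $V$. This is an open condition.
\end{proof}

\begin{lemma}\label{kummer}
There is an integer $\mu$, depending only on $\Gamma$, with the following property. Let $\chi$ be a twist of level $\Sigma$, let $j\ge1$, and let
\[
f\colon H^1(\Sigma,M/\ell^j)\to\Lambda/\ell^j,\qquad f'\colon H^1(\Sigma,M^*/\ell^j)\to\Lambda/\ell^j
\]
be $\Lambda$-linear. Then there is $\gamma\in\bN$ such that $z(\gamma)$ has $e_1$-coordinate $\ell^\mu f(z)$ and $y(\gamma)$ has $e_2$-coordinate $\ell^\mu f'(y)$, for all classes $z$ and $y$ in these two groups.
\end{lemma}

\begin{proof}
The group $\rho(D)$ is one of the finitely many subgroups of $\SL_2(\cO)$ containing $\Gamma$. Its cohomology with coefficients in $V$ vanishes, by comparison with Lie algebra cohomology \cite{Lz65}. So there is $a$, depending only on $\Gamma$, such that $\ell^a$ kills $H^i(\rho(D),T/\ell^j)$ for $i=0,1$ and all $j$. We may also assume that the $\Z_\ell$-span of $\Gamma$ contains $\ell^aM_2(\cO)$. The group $D$ acts on $M$ and $M^*$ through $\rho$. By inflation and restriction, applied twice, a class that vanishes on $\bN$ is killed by $\ell^{2a}$.

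Let $W$ and $W'$ be the modules of all possible $f$ and $f'$. Let $W_1\subseteq W$ be the $\cO$-span of the two coordinates of the maps $z\mapsto z(\gamma)$, for $\gamma\in\bN$. The identity
\[
z(g\gamma g^{-1})=\chi(g)\kappa(g)\rho(g)z(\gamma)
\]
shows that $W_1$ is a $\Lambda$-submodule. The common kernel of its elements is killed by $\ell^{2a}$, and $\Lambda/\ell^j$ is self-injective. Hence $W_1\supseteq\ell^{2a}W$. The same holds for $W'$.

Evaluation defines a homomorphism $\bN\to(W\oplus W')\otimes_\cO T$. Its image is stable under $\Gamma$, and so under $\ell^aM_2(\cO)$. It therefore contains elements of the form $(\ell^{3a}f,*)\otimes e_1$ and $(*,\ell^{3a}f')\otimes e_2$. Take their sum, and put $\mu=3a$.
\end{proof}

\begin{lemma}\label{cheb}
Let $\Sigma$ be a level, let $\sigma_1,\dots,\sigma_n\in\bG$ be geometric, and let $\Omega_N/F'$ be finite Galois extensions. There are ultraplaces $v_1,\dots,v_n$ with the following properties.
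\begin{enumerate}[\normalfont (i)]
\item The places $v_{i,N}$ have degree one over $n$ distinct places of $k$. These places of $k$ are unramified in $\Omega_N$ and lie below no member of $\Sigma_N$.
\item A Frobenius element at $v_{i,N}$ agrees with $\sigma_{i,N}$ on $\Omega_N$.
\item At the level $\Sigma'=\Sigma\cup\{v_i,cv_i:1\le i\le n\}$, there is a direction $\psi$ that maps the inertia group of some $v_i$ onto $\Z_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $\Omega_N$ so that it is Galois over $k$ and contains the $\ell^N$th roots of unity. The Chebotarev density theorem over $k$ gives (i) and (ii). The norm of $v_{i,N}$ is then $1$ modulo $\ell^N$. Take $\varphi_N$ from Lemma~\ref{cft}. By (i), $\varphi_N^c$ is unramified at every $v_{i,N}$. One index $i$ works for almost all $N$, which gives (iii).
\end{proof}

We always take $\Omega_N$ so large that the Frobenius element at $v_i$ and $\sigma_i$ have the same value under $\rho$, under $\kappa$, and under the finitely many twists and cocycles modulo $\ell^j$ in use.

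Fix a finite Galois extension $\Omega/F$ containing $F'$. A level is \emph{$\Omega$-split} if its members outside $S$ split completely in $\Omega$. A \emph{separated family} consists of $n$ regular twists $\chi_1,\dots,\chi_n$ of the same level and a geometric $\tau\in\bG$ with $\rho(\tau)=1$, such that the $2n$ numbers $\chi_i(\tau)^{\pm1}$ are distinct.

\begin{lemma}\label{family}
Let $\chi$ be a regular twist of $\Omega$-split level. There is a separated family of $\Omega$-split level $\Sigma$, with $s(\chi_i)\le s(\chi)$ and $d(\chi_i)\le d(\chi)$ for all $i$, such that
\begin{itemize}
\item[$(*)$] $\tau$ lies in the inertia group of some $v\in\Sigma$, where $v_N$ has degree one over a place of $k$ that is unramified in $F'$, and $v_N,cv_N$ are the only members of $\Sigma_N$ above that place.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta\in\bD$ with $\rho(\delta)=\diag(\alpha,\alpha^{-1})$, where $1\ne\alpha\in1+\ell^C\Z_\ell$. Apply Lemma~\ref{cheb} with every $\sigma_i$ equal to $\delta^{[\Omega:F']}$. The new level is $\Omega$-split, and $\chi$ is regular there because $\chi(\delta)=1$. Choose $\tau$ in the inertia group given by (iii), with $\psi(\tau)=1$. Then $\rho(\tau)=1$ and $\chi(\tau)=1$. Put $\chi_i=\chi(1+t_i)^\psi$, where the $t_i$ are small, avoid the exceptions in Lemma~\ref{semicont}, and make the numbers $(1+t_i)^{\pm1}$ distinct.
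\end{proof}

We now come to the main construction.

\begin{proposition}\label{key}
Let $\chi_1,\dots,\chi_n$ be a separated family of level $\Sigma$, and put $M_i=M_{\chi_i}$. Let $\Omega'/F$ be a finite Galois extension containing $F'$, and put $\nu=[\Omega':F']$. Let $j\ge1$, and for each $i$ let
\[
f_i\colon H^1(\Sigma,M_i/\ell^j)\to\Lambda/\ell^j,\qquad f_i'\colon H^1(\Sigma,M_i^*/\ell^j)\to\Lambda/\ell^j
\]
be $\Lambda$-linear. Then there are a level $\Sigma'\supset\Sigma$, a direction $\psi$ of level $\Sigma'$, an index $i$, an integer $b\ge0$ and units $\varepsilon,\varepsilon'\in\cO^\times$ such that:
\begin{enumerate}[\normalfont (i)]
\item the members of $\Sigma'\setminus\Sigma$ split completely in $\Omega'$, and $\chi_i$ is regular at level $\Sigma'$;
\item for every $z\in H^1(\Sigma,M_i)$, the class $\ell^bz$ has a lift $z_c\in H^1_c(\Sigma',M_i)$ satisfying, for all $y\in H^1(\Sigma,M_i^*/\ell^j)$,
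\begin{equation}\label{formula}
\langle z_c\cup\psi,y\rangle=\nu^2\ell^{2\mu}\Big(\varepsilon f_i(z)f_i'(y)+\varepsilon'\,\overline{f_i(y^\dagger)f_i'(z^\dagger)}\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
There is a normal subgroup of finite index $h$ in $\bG$ that acts trivially on $\Omega'$ and on all $M_i/\ell^j$ and $M_i^*/\ell^j$, and on which all classes of level $\Sigma$ with values in these modules vanish. Let $\gamma_i\in\bN$ be given by Lemma~\ref{kummer} for $f_i,f_i'$. Let $\beta\neq1$ be an element of $1+\ell^C\Z_\ell$, to be taken close to $1$. Put $\alpha_i=\beta/\chi_i(\tau)$, choose $\delta_i\in\bD$ with $\rho(\delta_i)=\diag(\alpha_i,\alpha_i^{-1})$, and set
\[
\sigma_i=(\tau\delta_i)^h\gamma_i^\nu .
\]
This element is geometric and trivial on $\Omega'$. For $1\le r\le n$, it acts on $M_r$ and on $M_r^*$ by
\[
\diag\big(\chi_r(\tau)\alpha_i,\ \chi_r(\tau)\alpha_i^{-1}\big)^h
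\quad\text{and}\quad
\diag\big(\chi_r(\tau)^{-1}\alpha_i,\ \chi_r(\tau)^{-1}\alpha_i^{-1}\big)^h .
\]
The eigenvalue on $e_1\in M_i$ is $\beta^h$, and that on $e_2\in M_i^*$ is $\beta^{-h}$. The family is separated and $1+\ell^C\Z_\ell$ is torsion-free, so all other eigenvalues stay away from $1$ as $\beta\to1$.

Choose $b_0$, independent of $\beta$ near $1$, such that each of these other eigenvalues differs from $1$ by a divisor of $\ell^{b_0}$, and such that $\ell^{b_0}$ kills $H^1(w,M_r)$ for all $w\in\Sigma$ and all $r$. Then fix $\beta$ with
\[
b:=\operatorname{ord}_\ell(\beta^h-1)\ge b_0+j .
\]
Lemma~\ref{cheb} gives $v_1,\dots,v_n$, a level $\Sigma'$, a direction $\psi$, and an index $i$ such that $\psi$ is surjective on inertia at $v_i$. The Frobenius element at $cv_r$ has the same eigenvalues on $M_i$ as $\sigma_r$ has on $M_i^*$. No eigenvalue equals $1$, so (i) holds.

Represent $z$ by a cocycle. For each $w\in\Sigma'$ we find $m_w\in M_i$ whose coboundary is the restriction of $\ell^bz$ to $w$. If $w\ne v_i,cv_i$, then the restriction of $\ell^{b_0}z$ is already a coboundary. For $w\notin\Sigma$ this holds because $z$ is unramified at $w$. So for these $w$ we may take $m_w\equiv0\pmod{\ell^j}$. At $v_i$, with Frobenius element $\mathrm{Fr}$, take
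\[
m_{v_i}=\ell^b(\mathrm{Fr}-1)^{-1}z(\mathrm{Fr}).
\]
Since $z(\mathrm{Fr})\equiv\nu z(\gamma_i)\pmod{\ell^j}$, we have
\[
m_{v_i}\equiv\frac{\ell^b}{\beta^h-1}\,\nu\ell^\mu f_i(z)\,e_1\pmod{\ell^j},
\]
and the fraction is a unit. Define $m_{cv_i}$ in the same way.

The pair $z_c=(\ell^bz,(m_w))$ is a cocycle of the mapping fiber. Modulo $\ell^j$ it equals $(0,(m_w))$. Hence
\[
\langle z_c\cup\psi,y\rangle=\pm\sum_{w\in\{v_i,cv_i\}}\inv_w(m_w\cup\psi\cup y).
\]
At $v_i$ the Galois action modulo $\ell^j$ is trivial, $y$ is unramified, and $\psi$ is surjective on inertia. By local class field theory, the term at $v_i$ is a fixed unit times the determinant pairing of $m_{v_i}$ with $y(\mathrm{Fr})=\nu y(\gamma_i)$. This is the first term of \eqref{formula}.

Conjugation by $c$ identifies the term at $cv_i$ with the bar of the corresponding term at $v_i$ for $(z^\dagger,-\psi,y^\dagger)$. The same computation, with $e_1$ and $e_2$ interchanged, gives the second term of \eqref{formula}.
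\end{proof}

\begin{proposition}\label{lowering}
There is a separated family of $\Omega$-split level that satisfies $(*)$ and has $d(\chi_i)\le1$ for all $i$.
\end{proposition}

\begin{proof}
The trivial twist is regular at level $S$. Among all regular twists of $\Omega$-split level, choose one for which $s+d$ is minimal. By minimality, every member of the family given by Lemma~\ref{family} has the same $s$ and $d$. Suppose that $d\ge2$. For each $i$ we choose classes $z_i\in H^1(\Sigma,M_i)$ and $y_i\in H^1(\Sigma,M_i^*)$, and $\Lambda$-linear maps $f_i,f_i'$ from these two modules to $\Lambda$.

If $s\ge2$, take $\Lambda=\cO$. Choose $z_i$ and $y_i^\dagger$ linearly independent, and choose the maps so that $f_i(z_i)f_i'(y_i)\ne0$ and $f_i(y_i^\dagger)=0$. The bracket in \eqref{formula} is then a unit times $f_i(z_i)f_i'(y_i)$.

If $s=1$ and $d=2$, take $\Lambda=\cO[u]/(u^2)$. The cohomology sequence of $0\to uM_i\to M_i\to M_i/u\to0$ shows that $H^1(\Sigma,M_i)\otimes\Q$ is free of rank one over $\Lambda\otimes\Q$. Let $z_i$ generate it, and put $y_i=z_i^\dagger$. For a suitable power $a$ of $\ell$, we can arrange that $f_i(z_i)=a$ and $f_i'(y_i)=a(1+u)$. The bracket in \eqref{formula} is then
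\[
a^2\big((\varepsilon+\varepsilon')+(\varepsilon-\varepsilon')u\big),
\]
which is not divisible by $a^2\ell^2$ for any units $\varepsilon,\varepsilon'$.

In either case, take $\Omega'=\Omega$, and take $j$ so large that the right side of \eqref{formula} is nonzero modulo $\ell^j$ for all $i,\varepsilon,\varepsilon'$. The module $H^1(\Sigma,M_i)/\ell^j$ embeds in $H^1(\Sigma,M_i/\ell^j)$, and $\Lambda/\ell^j$ is self-injective. So the reduction of $f_i$ extends to $H^1(\Sigma,M_i/\ell^j)$, and similarly for $f_i'$.

Proposition~\ref{key} now gives $i$ and $\psi$ with $\langle(z_i)_c\cup\psi,y_i\rangle\ne0$ in $\Lambda$. Thus $(z_i)_c\cup\psi$ is non-torsion, and by regularity so is $z_i\cup\psi$. Lemma~\ref{semicont} then gives a regular twist of the $\Omega$-split level $\Sigma'$ with smaller $s+d$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

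\subsection{Passing to finite extensions}

Let $\chi$ be a twist of level $\Sigma$. Fix finitely many directions of level $\Sigma$, including those that define $\chi$. Let $L_N/F'$ be the abelian extension cut out by their $N$th components. Then $L_N\subseteq K$, and Lemma~\ref{GZ} applies to every character $\omega$ of $\Delta=\Gal(L_N/F')$.

Put $R=\cO[\Delta]$. For $N\ge J$, the twist $\chi$ induces a surjection $R\to\cO/\ell^J$. Shapiro's lemma identifies the cohomology of $T\otimes R$ over $F'$ with that of $T$ over $L_N$.

\begin{lemma}\label{theta}
We have $s(\chi)\ge1$. If $d(\chi)\le1$, then there is an integer $m_0$ with the following property. For every $J$ and almost all $N$, there is $\theta\in R$ with $\chi(\theta)\equiv\ell^{m_0}\pmod{\ell^J}$ such that:
\begin{enumerate}[\normalfont (i)]
\item if $\omega(\theta)\ne0$, then the $\omega^{-1}$-eigenspace of $A(L_N)\otimes_{\cO_\cE}\Qlb$ is nonzero;
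\item the group $\theta^3H^1(\Pi_N,(V/T)\otimes R)$ maps to zero in $H^1(L_N,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
Y=H^2(\Pi_N,T\otimes R),\qquad Y'=H^2\big(\Pi_N,(T\otimes R[u]/(u^2))(\kappa)\big),
\]
so that $Y=Y'/u$. Let $U$ be the complement of $\Sigma_N$ in the smooth projective curve of $F'$, and let $H$ be the geometric cohomology group $H^1(\overline U,V\otimes\omega)$. The Hochschild--Serre spectral sequence gives
\[
Y\otimes_\omega\Qlb\cong H/(\mathrm{Fr}-1)H,\qquad Y'\otimes_\omega\Qlb\cong H/(\mathrm{Fr}-1)^2H .
\]
By Grothendieck's formula and Poincar\'e duality, the algebraic multiplicity of the eigenvalue $1$ on $H$ is the central order of vanishing of $L(V\otimes\omega,s)$. The Euler factors at $\Sigma_N$ do not affect this order, since $V\otimes\omega$ has no local invariants. By Lemma~\ref{GZ}, $Y\otimes_\omega\Qlb\ne0$ for every $\omega$. As $R$ is reduced, the Fitting ideal of $Y$ is zero.

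For $\Lambda=\cO$ and almost all $N$ we have $Y\otimes_\chi\cO/\ell^J\cong H^2(\Sigma,M_\chi)/\ell^J$. Fitting ideals commute with base change and $J$ is arbitrary, so $H^2(\Sigma,M_\chi)$ is infinite. Thus $s(\chi)\ge1$.

Now suppose that $d(\chi)\le1$, and take $\Lambda=\cO[u]/(u^2)$. The quotient of $H^2(\Sigma,M_\chi)$ by a suitable cyclic $\cO$-submodule is finite. Let $\ell^{m_0}$ lie in its Fitting ideal. For almost all $N$ we have $Y'\otimes_\chi\cO/\ell^J\cong H^2(\Sigma,M_\chi)/\ell^J$. Hence there are $y\in Y'$ and an element $\theta$ of the Fitting ideal of $Y'/Ry$ with $\chi(\theta)\equiv\ell^{m_0}$. This $\theta$ kills $Y'/Ry$.

If $\omega(\theta)\ne0$, then $\dim H/(\mathrm{Fr}-1)^2H\le1$, so the central zero is simple. Lemma~\ref{GZ} gives (i). For such $\omega$, both $H^1(\Pi_N,V\otimes\omega)$ and $H^2(\Pi_N,V\otimes\omega)$ are lines. The first is spanned by points, and the second by $y$. Consequently $\theta H^1(\Pi_N,V\otimes R)$ lies in the span of the Kummer classes of $A(L_N)$. Also, $\theta$ kills the kernel and the cokernel of the map $R\to Y$ defined by $y$. Since $R$ is torsion-free, $\theta^2$ kills $Y[\ell^\infty]$. Now (ii) follows from the exact sequence
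\[
H^1(\Pi_N,V\otimes R)\to H^1(\Pi_N,(V/T)\otimes R)\to Y[\ell^\infty]\to0 .\qedhere
\]
\end{proof}

\subsection{Splitting torsors}

\begin{proposition}\label{split}
The group $\ell^{2\mu}\Sha(A/F')[\lambda^\infty]$ maps to zero in $H^1(K,A)$.
\end{proposition}

\begin{proof}
Let $\xi\in\Sha(A/F')[\lambda^\infty]$ be the image of a Selmer class $x\in H^1(F',T/\ell^m)$. In Section~\ref{places}, take $C\ge m$, and take $\Omega$ such that $x$ vanishes over $\Omega$. These choices do not affect $\mu$. Let $\chi_1,\dots,\chi_n$ be the family of Proposition~\ref{lowering}, of level $\Sigma$, and take $\Lambda=\cO$. Then $M_i/\ell^m=T/\ell^m$, so the connecting map gives a torsion class $\partial_ix\in H^2(\Sigma,M_i)$.

This class is locally trivial. At $w\in S$, the twist $\chi_i$ is trivial and $x$ is a Kummer class, so $x$ lifts to $T$. At the other $w\in\Sigma$, the class $x$ vanishes because $\Sigma$ is $\Omega$-split. Hence $\partial_ix$ lifts to a class $\eta_i\in H^2_c(\Sigma,M_i)$, which is torsion by regularity.

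Choose $j$ such that $\ell^j$ kills the torsion of every $H^2_c(\Sigma,M_i)$. This torsion then embeds in $H^2_c(\Sigma,M_i/\ell^j)$. By Lemma~\ref{theta}, $s(\chi_i)=1$. So there are $z_i\in H^1(\Sigma,M_i)$ and a linear map $f_i\colon H^1(\Sigma,M_i/\ell^j)\to\cO/\ell^j$ with $f_i(z_i)=1$. Put $f_i'=\langle\eta_i,\cdot\,\rangle$. Since $\eta_i$ is torsion, $f_i'(z_i^\dagger)=0$.

Apply Proposition~\ref{key} with $\Omega'=F'$, and drop the resulting index $i$ from the notation. Let $\eta'$ be the image of $z_c\cup\psi$ under the map $H^2_c(\Sigma',M)\to H^2_c(\Sigma,M)$ adjoint to inflation. Formula \eqref{formula} says that
\[
\langle\eta',y\rangle=\varepsilon\ell^{2\mu}\langle\eta,y\rangle\quad\text{for all }y\in H^1(\Sigma,M^*/\ell^j).
\]
The class $z\cup\psi$ is torsion. Otherwise Lemma~\ref{semicont} would give a twist with $s=0$, contrary to Lemma~\ref{theta}. By regularity $\eta'$ is torsion as well, and therefore $\eta'=\varepsilon\ell^{2\mu}\eta$. Put $x_1=\ell^{2\mu}x$. Mapping this equality to $H^2(\Sigma',M)$, we obtain
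\begin{equation}\label{bockstein}
\partial x_1=\varepsilon^{-1}\ell^bz\cup\psi .
\end{equation}

Let $Q=\cO[t]/(t^2)$, with Galois action through $\chi(1+t)^\psi$. The connecting map of
\[
0\to M\xrightarrow{\ t\ }T\otimes Q\to M\to0
\]
is cup product with $\psi$, up to sign. By \eqref{bockstein}, $\partial x_1$ maps to zero in $H^2(\Sigma',T\otimes Q)$. Hence the class $tx_1\in H^1(\Sigma',T\otimes Q/\ell^m)$ lifts to $H^1(\Sigma',T\otimes Q)$.

Apply Lemma~\ref{theta} to $\chi$ at level $\Sigma'$, including $\psi$ among the directions, with $J=m+6m_0$. For almost all $N$ we obtain $\theta$, and also a class $\tilde x\in H^1(\Pi_N,T\otimes Q/\ell^J)$ that reduces to $tx_1$ modulo $\ell^m$. The Galois action makes $Q/\ell^J$ an $R$-algebra. The image of $\theta$ in it has constant term $\ell^{m_0}$, so it divides $\ell^{2m_0}$. Therefore
\begin{equation}\label{thetadiv}
\ell^{J-m}\tilde x\in\theta^3H^1(\Pi_N,T\otimes Q/\ell^J).
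\end{equation}

Let $\operatorname{pr}\colon Q/\ell^J\to\cO/\ell^J$ take the coefficient of $t$. The map
\[
\Phi\colon Q/\ell^J\to R/\ell^J,\qquad\Phi(q)=\sum_{g\in\Delta}\operatorname{pr}(g^{-1}q)\,g,
\]
is $R$-linear. Since $\chi\equiv1\pmod{\ell^m}$, it sends $\ell^{J-m}t$ to $\ell^{J-m}\sum_g g$. It therefore sends $\ell^{J-m}\tilde x$ to the class in $H^1(\Pi_N,(V/T)\otimes R)$ that corresponds to the restriction of $x_1$ to $L_N$. By \eqref{thetadiv} and Lemma~\ref{theta}(ii), the class $\ell^{2\mu}\xi$ vanishes over $L_N\subseteq K$.
\end{proof}

\subsection{Completion of the proof}\label{end}

We return to the notation of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\xi\in\Sha(B/K)[\ell^\infty]$. For each sufficiently large global subfield of $K$, consider the finite set of its places at which $\xi$ is locally nontrivial. These sets form an inverse system with empty limit, so one of them is empty. Thus $\xi$ comes from $\Sha(B/F_0)[\ell^\infty]$ for a global field $F_0\subseteq K$ over which $B$ and its endomorphisms are defined. Put $k=F_0$. We may replace $K$ by $K\cap k^s$, which has the same absolute Galois group.

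Choose $A/F_0$ with $\End(A)=\cO_\cE$, and isogenies $B\to A\to B$ whose composite is multiplication by an integer $r\ge1$. Let $\mu$ be the largest of the constants of Lemma~\ref{kummer} for the primes $\lambda\mid\ell$. It depends only on $A$, $F_0$ and $\ell$.

By Lemma~\ref{divisible}, there is a finite extension $F_1\subseteq K$ of $F_0$ that does not change the $\ell$-adic Galois image, over which $\xi=r\ell^{2\mu}\xi_1$ with $\xi_1\in\Sha(B/F_1)[\ell^\infty]$. Choose $F\subset F'$ over $F_1$ by Lemma~\ref{pair}. The condition of Lemma~\ref{image}(b) holds for $F'$. By Proposition~\ref{split}, applied for each $\lambda\mid\ell$, the class $\ell^{2\mu}\xi_1$ maps to zero in $H^1(K,A)$. Mapping back to $B$ gives $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Choose a global field $k\subseteq K$ over which $B$ is defined. There are a finite Galois extension $F_0/k$, an abelian variety $A/F_0$ as in Section~\ref{prelim}, and a homomorphism $A\to B_{F_0}$ with finite kernel. Enlarging $k$ inside $K$, we may assume that $F_0\cap K=k$. We may also replace $K$ by $K\cap k^s$. The group $G=G_K\cap G_{F_0}$ is open in $G_K$, so it is topologically finitely generated. We apply the preceding results to $A$ and $G$, with any $\ell\ne p$ and with $F\subset F'$ given by Lemma~\ref{pair} for $F_1=F_0$.

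Let $\chi=\chi_1$ and $\tau$ come from Proposition~\ref{lowering}, and let $a\ge1$ be an integer. Since $\chi(\tau)$ has infinite order, there is $J$ with
\[
(\chi(\tau)^a-1)\ell^{m_0}\not\equiv0\pmod{\ell^J}.
\]
For almost all $N$, the element $\theta$ of Lemma~\ref{theta} therefore satisfies $(\tau_N^a-1)\theta\ne0$. So some character $\omega$ has $\omega(\theta)\ne0$ and $\omega(\tau_N)^a\ne1$. By Lemma~\ref{theta}(i), there is a nonzero $P\in B(L_N)\otimes\Qlb$ on which $G_{F'}$ acts by $\omega^{-1}$. It is fixed by $G$, so we may form
\[
P^+=\sum_{g\in G_K/G}gP\in B(K)\otimes\Qlb .
\]

Let $v$ be as in $(*)$. The place of $k$ below $v_N$ splits completely in $F_0$. An element $g\in G_K\setminus G$ acts nontrivially on $F_0$, so it moves the place of $F_0$ that lies below both $v_N$ and $cv_N$. By $(*)$, $g^{-1}\tau_Ng$ is then an inertia element at a place of $F'$ outside $\Sigma_N$, and it fixes $P$. Thus $\tau_N$ fixes $gP$, and
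\[
(\tau_N^a-1)P^+=(\omega(\tau_N)^{-a}-1)P\ne0 .
\]

If $B(K)$ had finite rank, then an open normal subgroup of $G_k$ would fix $B(K)\otimes\Qlb$. Taking $a$ to be its index gives a contradiction.
\end{proof}

\end{document}
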